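# Positive dependence in vine copulas: Which structures preserve it and which reverse it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vine copulas are often assembled from positively dependent pair-copulas, and the resulting model is then read as positively dependent. Positivity and comparison theorems that justify this reading are known for Markov trees and some factor copulas, but the general case has been open. We settle it for every regular vine and every pattern of independence copulas. We give necessary and sufficient graphical conditions under which all conditionally increasing pair-copulas yield an associated vector, a vector that is stochastically increasing in a given coordinate, or a vector that grows in the supermodular order with a given pair-copula. The conditions remain necessary for pair-copulas with totally positive densities, whereas Gaussian pair-copulas obey strictly weaker conditions, which we also determine. A truncated vine preserves positive dependence if and only if all its trees but the last are stars. In every other truncated vine, positively dependent pair-copulas can produce an almost countermonotone margin.

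## 1 Introduction

Positive dependence underlies many inequalities in reliability theory, risk aggregation and multiple testing (Esary et al., 1967; Müller and Stoyan, 2002; Benjamini and Yekutieli, 2001). In two dimensions it is easily verified for the usual copula families. In higher dimensions, a standard modeling tool is the simplified vine copula of Joe (1996), Bedford and Cooke (2002) and Aas et al. (2009), which is built from $d(d-1)/2$ bivariate pair-copulas. Two basic questions arise. If all pair-copulas are positively dependent, is the same true of the model? And does the model become more dependent when one pair-copula does?

Answers are known in special cases. Joe (1996, 1997) shows that a more concordant pair-copula makes the margin of its own conditioned pair more concordant. Joe et al. (2010) show that tail dependence in the first tree spreads to all margins. Krupskii and Joe (2013) obtain positivity and concordance results for one-factor and certain two-factor copulas. Supermodular comparisons are given by Hu and Pan (2000) for Markov chains and by Ansari and Rüschendorf (2024) for variables that are independent given one factor. To our knowledge, the most general theorem is that of Ansari and Ritter (2024). It implies that both answers are positive for Markov trees with conditionally increasing copulas, that is, for vines with only one tree.

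We answer both questions for arbitrary regular vines, including sparse and truncated ones. The arguments of the pair-copulas are treated as nodes of a network, in which dependence travels along certain paths that we call routes. Only two features of a route can destroy positivity. The first reverses the sign of dependence and is already visible in Gaussian models. The second is harmless in Gaussian models but not in general. Their absence characterizes the structures that preserve positive dependence, and related conditions characterize stochastic monotonicity and supermodular comparison. In particular, comparison in *all* pair-copulas holds only for Markov forests. Comparison in the last tree extends to the factor tree copulas of Joe (2018) and Kadhem and Nikoloulopoulos (2022).

Section 2 recalls vine copulas and the dependence concepts. Section 3 develops routes. Positive dependence is treated in Section 4 and comparison in Section 5. Section 6 specializes the results to truncated vines, and Section 7 concludes. The proofs are collected in the appendix.

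Throughout, $U=(U_1,\dots,U_d)$ has uniform margins, $\Pi$ is the independence copula and $\rho_S$ is Spearman's rho. All bivariate copulas are absolutely continuous. Monotonicity is meant in the weak sense, and identities between random variables hold almost surely. Table 1 lists the main symbols.

**Table 1.** Notation.

| Symbol | Meaning |
|---|---|
| $ab$ | edge of the vine with conditioned pair $\{a,b\}$ |
| $D_{ab}$, $S_{ab}$ | its conditioning set, and $D_{ab}\cup\{a,b\}$ |
| $C_{ab}$, $c_{ab}$ | its pair-copula and density |
| $h_{a\mid b}$, $q_{a\mid b}$ | conditional distribution and quantile functions of $C_{ab}$ |
| $A$ | pattern: the edges whose copula may differ from $\Pi$ |
| $(a\mid b)$ | output of the edge $ab$ at $a$ |
| $\Pi_P$, $\sigma_P$ | ordinal sum on a partition $P$, and its sawtooth function |

## 2 Simplified vine copulas and positive dependence

We first fix the model and then the properties to be studied.

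**Definition 1 (Regular vine – Bedford and Cooke, 2002).** A regular vine is a sequence of trees $T_1,\dots,T_{d-1}$. The vertices of $T_1$ are $1,\dots,d$. The vertices of $T_{l+1}$ are the edges of $T_l$, and two of them may be joined only if they share a vertex in $T_l$. Each edge $e$ is built from a set $S_e$ of variables. The sets of its two endpoints have the form $S_e\setminus\{a\}$ and $S_e\setminus\{b\}$, and $\{a,b\}$ is its conditioned pair.

We call the singletons and the sets $S_e$ *blocks*, and say that $e$ lies *in* a block $S$ if $S_e\subseteq S$. Every pair of variables is the conditioned pair of exactly one edge, and the edges in a block form a regular vine on that block (Kurowicka and Cooke, 2006). Consequently,

$$\text{every block that contains } a \text{ and } b \text{ contains } S_{ab}. \tag{1}$$

Any nonempty set of variables therefore lies in a smallest block. Indeed, a minimal block containing the set is either a singleton or has its conditioned pair in the set, and then (1) applies.

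**Definition 2 (Simplified vine copula – Joe, 1996; Aas et al., 2009).** Assign a copula $C_{ab}$ to each edge. Put $U_{a|\emptyset}=U_a$ and, with $D=D_{ab}$,
$$U_{a|D\cup b}=h_{a|b}(U_{a|D}\mid U_{b|D}).$$
The simplified vine copula has density $\prod_{ab}c_{ab}(u_{a|D_{ab}},u_{b|D_{ab}})$. It has *pattern* $A$ if $C_e=\Pi$ for all $e\notin A$. The edges in $A$ are called *active*.

The following standard facts are obtained by integrating out one conditioned variable at a time (Joe, 2014; Czado, 2019). They do not require positive densities. The margin of $U$ on a block is the vine copula of the edges in that block, and

$$(U_{a|D},U_{b|D})\sim C_{ab},\qquad U_{a|D}=q_{a|b}(U_{a|D\cup b}\mid U_{b|D}), \tag{2}$$

$$U_{a|D\cup b}\text{ is uniform and independent of }U_{D\cup b}. \tag{3}$$

**Definition 3 (Dependence concepts – Müller and Stoyan, 2002).**

- A bivariate copula is *conditionally increasing* (CI) if both conditional quantile functions have versions that increase in both arguments. It is *TP2* if it has a density that is totally positive of order two.
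- $U$ is *associated* if $\operatorname{Cov}(\varphi(U),\psi(U))\ge0$ for all bounded increasing $\varphi,\psi$.
- $U$ is *stochastically increasing in* $U_j$ if $E[\varphi(U)\mid U_j]$ increases in $U_j$ for all bounded increasing $\varphi$.
- $U\le_{sm}\tilde U$ if $E\varphi(U)\le E\varphi(\tilde U)$ for all bounded measurable supermodular $\varphi$.

TP2 copulas are CI, and they include the Gaussian copulas with parameter in $[0,1)$. We use three classical results.

- Increasing functions of independent variables are associated (Esary et al., 1967).
- For bivariate copulas, $\le_{sm}$ is the pointwise order (Tchen, 1980; Müller and Stoyan, 2002, Section 3.8).
- A standardized Gaussian vector is associated if and only if its correlations are nonnegative (Pitt, 1982). Two such vectors are ordered in $\le_{sm}$ if and only if their correlations are ordered (Müller, 2001).

## 3 Nodes and routes

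The recursion in Definition 2 involves only two random variables at a time. Each is replaced by its conditional probability integral transform given the other. Spanhel and Kurz (2019) interpret this as a nonlinear form of the recursion for partial correlations. We use it to regard each active edge as a junction with two inputs and two outputs.

**Definition 4 (Nodes).** The *nodes* of a pattern $A$ are the variables $1,\dots,d$ and the two *outputs* $(a\mid b)$ and $(b\mid a)$ of each active edge $ab$. The *scope* of the variable $a$ is $\{a\}$, and that of $(a\mid b)$ is $S_{ab}$.

The *input* of an active edge $ab$ at $a$ is $(a\mid c)$, where $ac$ is the highest active edge with $c\in D_{ab}$. If there is no such edge, the input is the variable $a$. A node is *live* if it is a variable or an input of an active edge.

We identify $a$ with $U_a$, and $(a\mid b)$ with $U_{a|D_{ab}\cup b}$. An independence copula leaves its arguments unchanged, so the input of $ab$ at $a$ is $U_{a|D_{ab}}$.

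**Definition 5 (Routes).** Let an active edge have inputs $x,y$ and corresponding outputs $x',y'$. Its *steps* are:

| Step | Moves |
|---|---|
| *across* | $x\to y$ or $y\to x$ |
| *up* | $x\to x'$ or $y\to y'$ |
| *down* | $x'\to x$ or $y'\to y$ |
| *turn* | $x'\to y'$ or $y'\to x'$ |

A *route* is a walk of one or more steps in which consecutive steps belong to different edges. It is *full* if both its ends are variables. It is *descending* if all its steps are across or down.

An interior node of a route belongs to two edges and is an output of at most one of them. Full routes therefore visit only live nodes. The vine structure imposes further restrictions.

**Lemma 1 (Structure of routes).**

1. If the scopes of both ends of a route lie in a block $S$, the route uses only edges in $S$.
2. No route uses an edge twice, and no route ends at its starting node.
3. A route that ends at a live node can be prolonged by zero or more across and down steps so that it ends at a variable.

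For Gaussian pair-copulas, routes give an exact formula for the correlations.

**Proposition 1 (Gaussian route formula).** *Let $C_e$ be Gaussian with parameter $\rho_e\in(-1,1)$ for each $e\in A$, and put $s_e=(1-\rho_e^2)^{1/2}$. Give a step of $e$ the weight $\rho_e$ if it is across, $s_e$ if it is up or down, and $-\rho_e$ if it is a turn. Then the correlation of the normal scores of two distinct nodes is the sum, over all routes from one to the other, of the product of the weights.*

This formula is in the tradition of the path rules of Wright (1934). For D-vines, Sturmfels et al. (2016) give a related expansion over Catalan paths. What matters here is that only turns carry a negative sign.

**Example 1.** In the four-dimensional D-vine with all edges active there are five routes from 1 to 4. Writing each edge with its conditioning set, we get
$$
\begin{aligned}
\rho_{14}={}&\rho_{12}\rho_{23}\rho_{34}+s_{12}\rho_{13;2}s_{23}\rho_{34}+\rho_{12}s_{23}\rho_{24;3}s_{34}\\
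&+s_{12}s_{13;2}\rho_{14;23}s_{24;3}s_{34}-s_{12}\rho_{13;2}\rho_{23}\rho_{24;3}s_{34}.
\end{aligned}
$$
The last term comes from the turn $(3\mid2)\to(2\mid3)$. If $\rho_{23}=\rho_{13;2}=\rho_{24;3}=0.8$ and the other three parameters equal $0.1$, then $\rho_{14}\approx-0.37$.

No such formula is available for general pair-copulas. The next lemma takes its place and yields all our positive non-Gaussian results.

**Lemma 2 (Monotone representation).** *Let all pair-copulas be CI. Let $L$ be a set of nodes that contains the live nodes, and let $X\subseteq L$. Suppose that every route from a node of $X$ to a node of $L$ is descending and ends outside $X$.*

*Then $X$ is contained in a set of $d$ independent nodes of which every $v\in L$ is a function. This function is increasing in each $x\in X$. It does not involve $x$ unless $v=x$ or a route leads from $x$ to $v$.*

The negative results use ordinal sums. For a partition $P$ of $[0,1]$ into finitely many intervals, let $\Pi_P$ be the copula with density $\sum_{I\in P}\mathbf 1_{I\times I}/|I|$. It is TP2, and it increases pointwise when $P$ is refined. Let $\sigma_P(u)\in[0,1]$ be the relative position of $u$ within its interval. We write $\Pi_n$ and $\sigma_n$ if $P$ consists of $n$ equal intervals.

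**Lemma 3 (Transmission by one step).** *Consider a step of an edge $e$ from $v$ to $v'$. Whatever the other pair-copulas are, the following holds.*

1. *If the step is across and $C_e=\Pi_n$, then $|v-v'|\le1/n$.*
2. *If the step is up and $C_e=\Pi_P$, then $v'=\sigma_P(v)$. In particular, $v'=v$ if $C_e=\Pi$.*
3. *If the step is a turn and $C_e$ is Gaussian with parameter $\rho$, then $(v,v')$ has the Gaussian copula with parameter $-\rho$.*

**Example 2.** In the five-dimensional D-vine, let only the edges $23$, $34$, $13;2$ and $35;4$ be active. No full route has a turn. The only route from 1 to 5 is
$$1\to(3\mid2)\to3\to(3\mid4)\to5,$$
and its steps are across, down, up and across. For Gaussian pair-copulas with nonnegative parameters, all correlations are nonnegative.

Now take $C_{13;2}=C_{35;4}=\Pi_n$, $C_{23}=\Pi_3$ and $C_{34}=\Pi_Q$, where $Q$ has the cut points $1/6,1/2,5/6$. Then $U_1$ and $U_5$ are within $1/n$ of $\sigma_3(U_3)$ and $\sigma_Q(U_3)$. These sawtooth functions are out of phase, and $\rho_S(U_1,U_5)\to-1/6$ as $n\to\infty$ (Appendix A.5). All four pair-copulas are TP2.

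## 4 Preservation of positive dependence

The examples exhibit two obstructions: a turn, and a route that climbs after it has gone down. The first theorem shows that there are no others.

**Theorem 1 (Association).** *For any pattern $A$ of any regular vine, the following are equivalent.*

1. *No full route contains a turn, or an up step that comes after a down step.*
2. *For all CI pair-copulas, $U$ is an increasing function of $d$ independent uniform variables.*
3. *For all CI pair-copulas, $U$ is associated.*
4. *For all TP2 pair-copulas, $\rho_S(U_a,U_b)\ge0$ for all $a,b$.*

*If a full route contains a turn, TP2 pair-copulas can bring some $\rho_S(U_a,U_b)$ arbitrarily close to $-1$.*

Statement 2 is a very strong form of positive dependence, and statement 4 is a very weak one. Hence the same patterns are obtained for every intermediate property, such as positive quadrant or orthant dependence. The counterexamples prescribe only the pair-copulas on one route, so the remaining edges cannot repair the defect.

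Regression-type dependence, as used by Benjamini and Yekutieli (2001), requires that routes never climb.

**Theorem 2 (Stochastic monotonicity).** *For any pattern $A$ and any variable $j$, the following are equivalent.*

1. *Every full route that starts at $j$ is descending.*
2. *For all CI pair-copulas, $U$ is stochastically increasing in $U_j$.*
3. *For all TP2 pair-copulas, each $U_a$ is stochastically increasing in $U_j$.*

The conditions in both theorems concern paths in a graph with $d+2|A|$ nodes. They can be checked without computing any implied margin.

## 5 Comparison of vine copulas

We now replace one pair-copula $C_e$ by a copula $\tilde C_e\ge C_e$ and keep all the others. The new vector is denoted by $\tilde U$.

**Theorem 3 (Supermodular comparison).** *For any pattern $A$ and any $e\in A$, the following are equivalent.*

1. *Whenever a full route uses $e$, it does so by an across step, and its two remaining parts, read away from $e$, are empty or descending.*
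2. *For all CI pair-copulas on $A\setminus\{e\}$ and all $C_e\le\tilde C_e$, we have $U\le_{sm}\tilde U$.*
3. *For all TP2 pair-copulas on $A\setminus\{e\}$ and all TP2 copulas $C_e\le\tilde C_e$, we have $\rho_S(U_a,U_b)\le\rho_S(\tilde U_a,\tilde U_b)$ for all $a,b$.*

Statement 2 imposes no positivity on $C_e$ or $\tilde C_e$. Statement 1 fails whenever an output of $e$ is live. Intuitively, a stronger $C_e$ leaves less of an input in the corresponding output, which weakens the dependence passed on from higher trees.

**Corollary 1 (Comparison in all edges).** *Theorem 3(1) holds for every active edge if and only if no output is live. In that case the active edges form a forest on the variables, and the density is $\prod_{ab\in A}c_{ab}(u_a,u_b)$.*

The comparison theorem for Markov trees is thus best possible with respect to the vine structure. For Gaussian pair-copulas, climbing is harmless and only turns matter.

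**Theorem 4 (Gaussian pair-copulas).** *Let the active edges carry Gaussian copulas, and let each statement refer to all parameter values in $[0,1)$.*

1. *$U$ is associated if and only if no full route contains a turn.*
2. *$U$ is stochastically increasing in $U_j$ if and only if no full route starting at $j$ contains a turn.*
3. *$U$ increases with $\rho_e$ in the supermodular order if and only if every full route that uses $e$ does so by an across step and contains no turn.*

Example 2 separates Theorem 4(1) from Theorem 1. Positivity of a sparse vine can therefore not be certified by examining its Gaussian version.

## 6 Truncated vines and factor copulas

In applications, the pattern often consists of the first $k$ trees (Brechmann et al., 2012). The criteria then take a simple form.

**Corollary 2 (Truncated vines).** *Let $A$ consist of all edges of $T_1,\dots,T_k$, where $2\le k\le d-1$.*

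1. *If $T_1,\dots,T_{k-1}$ are stars, the statements of Theorem 1 hold. Those of Theorem 2 hold exactly for the center of $T_1$, and those of Theorem 3 hold exactly for the edges of $T_k$.*
2. *Otherwise, some full route contains a turn. Nonnegative Gaussian parameters can then produce a correlation arbitrarily close to $-1$.*

The structures in part 1 are those of factor tree copulas. They consist of $k-1$ factors and a Markov tree that joins the remaining variables given the factors. Association and the supermodular order pass to subvectors, and $\Pi$ is CI. The positive conclusions therefore also cover models with latent factors, or with some links omitted.

For $k=d-1$, Corollary 2 says that a complete vine preserves positive dependence if and only if it is a C-vine. The sufficiency in this case is easily read off the usual sampling algorithm, and the new point is that no other vine qualifies. By the count of Morales-Nápoles (2011), C-vines form a fraction $2^{-(d-2)(d-3)/2}$ of all regular vines.

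## 7 Conclusion

We characterized the regular vine patterns that turn positively dependent pair-copulas into an associated or stochastically increasing vector. We also characterized the pair-copulas in which the vector is monotone in the supermodular order. All criteria are expressed through routes, and for Gaussian pair-copulas they involve only turns.

For modeling, the sign of a pair-copula should not be read as the sign of its contribution to the joint distribution unless these criteria hold. Our theorems concern guarantees over a whole class of pair-copulas, so a particular fitted model may be positively dependent although its pattern fails them. The corresponding criteria for individual non-Gaussian families, and for a single prescribed margin, remain to be found.

## References

Aas, K., Czado, C., Frigessi, A. and Bakken, H. (2009). Pair-copula constructions of multiple dependence. *Insurance Math. Econom.* 44, 182–198.

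Ansari, J. and Ritter, M. (2024). Comparison results for positive supermodular dependent Markov tree distributions. arXiv:2404.17441.

Ansari, J. and Rüschendorf, L. (2024). Supermodular and directionally convex comparison results for general factor models. *J. Multivariate Anal.* 201, 105264.

Bedford, T. and Cooke, R. M. (2002). Vines – a new graphical model for dependent random variables. *Ann. Statist.* 30, 1031–1068.

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* 29, 1165–1188.

Brechmann, E. C., Czado, C. and Aas, K. (2012). Truncated regular vines in high dimensions with application to financial data. *Canad. J. Statist.* 40, 68–85.

Czado, C. (2019). *Analyzing Dependent Data with Vine Copulas.* Springer.

Esary, J. D., Proschan, F. and Walkup, D. W. (1967). Association of random variables, with applications. *Ann. Math. Statist.* 38, 1466–1474.

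Hu, T. and Pan, X. (2000). Comparisons of dependence for stationary Markov processes. *Probab. Engrg. Inform. Sci.* 14, 299–315.

Joe, H. (1996). Families of $m$-variate distributions with given margins and $m(m-1)/2$ bivariate dependence parameters. In *Distributions with Fixed Marginals and Related Topics*, 120–141. IMS.

Joe, H. (1997). *Multivariate Models and Dependence Concepts.* Chapman & Hall.

Joe, H. (2014). *Dependence Modeling with Copulas.* CRC Press.

Joe, H. (2018). Parsimonious graphical dependence models constructed from vines. *Canad. J. Statist.* 46, 532–555.

Joe, H., Li, H. and Nikoloulopoulos, A. K. (2010). Tail dependence functions and vine copulas. *J. Multivariate Anal.* 101, 252–270.

Kadhem, S. H. and Nikoloulopoulos, A. K. (2022). Factor tree copula models for item response data. arXiv:2201.00339.

Krupskii, P. and Joe, H. (2013). Factor copula models for multivariate data. *J. Multivariate Anal.* 120, 85–101.

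Kurowicka, D. and Cooke, R. M. (2006). *Uncertainty Analysis with High Dimensional Dependence Modelling.* Wiley.

Morales-Nápoles, O. (2011). Counting vines. In *Dependence Modeling: Vine Copula Handbook.* World Scientific.

Müller, A. (2001). Stochastic ordering of multivariate normal distributions. *Ann. Inst. Statist. Math.* 53, 567–575.

Müller, A. and Stoyan, D. (2002). *Comparison Methods for Stochastic Models and Risks.* Wiley.

Pitt, L. D. (1982). Positively correlated normal variables are associated. *Ann. Probab.* 10, 496–499.

Spanhel, F. and Kurz, M. S. (2019). Simplified vine copula models: Approximations based on the simplifying assumption. *Electron. J. Stat.* 13, 1254–1291.

Sturmfels, B., Tsukerman, E. and Williams, L. (2016). Symmetric matrices, Catalan paths, and correlations. *J. Combin. Theory Ser. A* 144, 496–510.

Tchen, A. H. (1980). Inequalities for distributions with given marginals. *Ann. Probab.* 8, 814–827.

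Wright, S. (1934). The method of path coefficients. *Ann. Math. Statist.* 5, 161–215.

## Appendix

The first three proofs remove one variable from a block, with the following notation. Let $S$ be a block with conditioned pair $\{z,z'\}$, and put $S'=S\setminus\{z\}$.

By (1), every edge in $S$ either lies in $S'$ or has the form $zb$. In particular, $z$ is again a conditioned variable of the block $S\setminus\{z'\}$, unless that block is $\{z\}$. By induction, the sets $S_{zb}$, $b\in S'$, are nested.

Let $f_1,\dots,f_k$ be the active edges of the form $zb$ in $S$, in increasing order. Put $z_0=z$. The edge $f_j$ has the input $z_{j-1}$ and the output $z_j$ at $z$. Denote its other input and output by $y_j$ and $o_j$.

Call the nodes with scope in $S'$ *old*. They include $y_1,\dots,y_k$. The remaining nodes with scope in $S$ are $z_0,\dots,z_k,o_1,\dots,o_k$, and we call them *new*. Suppressing the indices of $h$ and $q$, (2) and (3) give

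$$z_{j-1}=q(z_j\mid y_j),\qquad o_j=h(y_j\mid z_{j-1}),\qquad z_k\text{ is independent of }U_{S'}. \tag{4}$$

Among the active edges in $S$, the node $z_j$ belongs only to $f_j$ and $f_{j+1}$, as far as these exist, and $o_j$ belongs only to $f_j$. A step of $f_j$ from $y_j$ or $z_j$ arrives at $z_{j-1}$ or $o_j$. The next step within $S$, if any, must be a step of $f_{j-1}$ from $z_{j-1}$. This proves:

**(★)** If a route in $S$ makes a step of $f_j$ from $y_j$ or $z_j$, its later steps belong to $f_{j-1},f_{j-2},\dots$, in this order. It ends at one of $z_0,\dots,z_{j-1},o_1,\dots,o_j$.

### A.1 Proof of Lemma 1

*Part 1.* Let the scopes of the ends lie in a block $T$. Let $S$ be the smallest block that contains $T$ and the sets $S_e$ of all edges on the route. Suppose that $S\ne T$.

By (1), some conditioned variable $z$ of $S$ is not in $T$. By minimality of $S$, it belongs to one of the sets $S_e$, so the route uses some $f_j$. The first such step starts at an old node, hence at $y_j$. By (★), the route ends at a new node. This contradicts $z\notin T$.

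*Part 2.* Suppose that a route uses $e$ twice, and consider the part between two consecutive uses. It is a route that avoids $e$ and joins two nodes of $e$. By part 1, it lies in $S=S_e$.

The outputs of $e$ belong to no other edge in $S$, so this part starts at an input of $e$. Choose $z$ so that this input is $z_{k-1}$, where $e=f_k$. The first step then belongs to $f_{k-1}$ and starts at $z_{k-1}$. By (★), the part ends at one of $z_0,\dots,z_{k-2},o_1,\dots,o_{k-1}$. None of these is a node of $e$, which is a contradiction.

A route that ends at its starting node has at least two steps, and its first and last edges differ by what was just shown. Traversing it twice gives a route that repeats an edge, which is impossible.

*Part 3.* Let the route end at a live output $v$ of an edge $f$. If its last step does not belong to $f$, step down repeatedly until a variable is reached. Otherwise, choose an edge $g$ that has $v$ as an input. Step across $g$, and then down repeatedly. ∎

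### A.2 Proof of Proposition 1

Replace all nodes by their normal scores. Let $\Gamma(v,v')$ be the sum over routes, and put $\Gamma(v,v)=1$. The sum is finite by Lemma 1(2). We show that $\Gamma(v,v')=\operatorname{Cov}(v,v')$ by induction on the size of the smallest block $S$ that contains both scopes. The case $v=v'$ is trivial.

Write $\rho_j,s_j$ for the parameters of $f_j$. In the Gaussian case, (4) becomes

$$z_{j-1}=\rho_jy_j+s_jz_j,\qquad o_j=s_jy_j-\rho_jz_j, \tag{5}$$

where $y_j$ and $z_j$ are independent.

Each conditioned variable of $S$ lies in at least one of the two scopes. Suppose first that both conditioned variables lie in both scopes. Then $v$ and $v'$ are the two outputs of the top edge $e$ of $S$. By Lemma 1, the turn is the only route between them, and (5) gives the covariance $-\rho_e$.

Otherwise we may choose $z$ so that $v$ is old and $v'$ is new. By (★), no route in $S$ leads from $v$ to $z_k$, and a route from $v$ to $z_{j-1}$ or $o_j$ ends with a step of $f_j$ from $y_j$ or $z_j$. Conversely, a route from $v$ to $y_j$ or $z_j$ does not end with a step of $f_j$, so it can be extended by one. Therefore $\Gamma(v,z_k)=0$ and
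$$
\Gamma(v,z_{j-1})=\rho_j\Gamma(v,y_j)+s_j\Gamma(v,z_j),\qquad
\Gamma(v,o_j)=s_j\Gamma(v,y_j)-\rho_j\Gamma(v,z_j).
$$
By (4) and (5), the covariances satisfy the same equations. The induction hypothesis gives $\Gamma(v,y_j)=\operatorname{Cov}(v,y_j)$, and the claim follows. ∎

### A.3 Proof of Lemma 2

We use induction on $d$. The case $d=1$ is trivial. Take $S=\{1,\dots,d\}$, and let $L'$ and $X'$ be the sets of old nodes in $L$ and $X$.

The nodes $z_0,\dots,z_{k-1}$ are live and hence in $L$. So $X$ contains no $z_j$ with $j\le k-2$, since an up step leads from it to $z_{j+1}\in L$. Nor does it contain an $o_j$ with $j\le k-1$, since a turn leads from it to $z_j\in L$. The only new nodes that can lie in $X$ are thus $z_{k-1}$, $o_k$ and $z_k$.

*Case 1: $k=0$, or neither $z_{k-1}$ nor $o_k$ lies in $X$.* Apply the induction hypothesis on $S'$ to $(L',X')$, and add $z_k$ to the resulting independent set. By (4), the enlarged set is independent. Put $m=k$.

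*Case 2: some $x_0\in\{z_{k-1},o_k\}$ lies in $X$.* Then $z_k\notin L$, since an up step or a turn leads from $x_0$ to $z_k$. A single across or down step of $f_k$ leads from $x_0$ to $y_k$, so $y_k\notin X$.

The pair $(L',X'\cup\{y_k\})$ satisfies the hypothesis of the lemma on $S'$, for two reasons.

- A route in $S'$ from $y_k$ to $L'$ can be preceded by the step $x_0\to y_k$. It is therefore descending and ends outside $X'$.
- A route in $S'$ from $X'\cup\{y_k\}$ to $y_k$ could be extended to a route from $X$ to $x_0$, which is excluded.

Apply the induction hypothesis and add $z_k$ as before. By (2) and (4), each of the pairs $(y_k,z_k)$ and $(z_{k-1},o_k)$ is independent and is a function of the other pair. We may thus replace the first pair by the second in the independent set. We then substitute
$$y_k=q(o_k\mid z_{k-1}),$$
which increases in both arguments. Routes from $y_k$ extend backwards to $z_{k-1}$ and to $o_k$, so the assertion holds for all nodes of $L'$. It is trivial for $z_{k-1}$ and $o_k$. Put $m=k-1$.

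*The remaining new nodes.* In both cases, $z_m$ belongs to the independent set. It remains to treat $z_j$ for $j<m$, and $o_j\in L$ for $j\le m$.

By (4), $z_j$ is an increasing function of $y_{j+1},\dots,y_m,z_m$. It is therefore increasing in every $x\in X$. If it involves $x$, then $x=z_m$, or some $y_l$ with $j<l\le m$ involves $x$. In the first situation, down steps lead from $x$ to $z_j$. In the second, we go from $x$ to $y_l$, across to $z_{l-1}$, and down to $z_j$.

Similarly, $o_j$ is a function of $y_j$ and $z_j$. Suppose that one of these involves $x\in X$. We can then go from $x$ to that node as above, and continue to $o_j$ by an up step or a turn. This route is not descending, which is impossible for $o_j\in L$. Hence such an $o_j$ involves no node of $X$. ∎

### A.4 Proof of Lemma 3

By (2), the inputs of $e$ have copula $C_e$. Under $\Pi_P$ they lie in the same interval, and each is conditionally uniform on that interval given the other. This gives parts 1 and 2. Part 3 follows from (5). ∎

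In the proofs below, Lemma 1(2) allows us to choose the pair-copulas along a route separately for each step. We call an across step *neutral* if its copula is $\Pi_n$. We call an up or down step neutral if its copula is $\Pi$. A turn is always given the Gaussian copula with parameter $1-1/n$.

As $n\to\infty$, a neutral step $v\to v'$ has $v'-v\to0$ in probability, and a turn has $v'-(1-v)\to0$ in probability. These approximations are preserved by each $\sigma_P$, because all nodes are uniform and $\sigma_P$ has finitely many discontinuities.

### A.5 Proof of Theorem 1

The implications $2\Rightarrow3\Rightarrow4$ follow from the results quoted in Section 2.

*$1\Rightarrow2$.* Let $H$ be the graph on the live nodes in which each active edge links its two inputs. By Lemma 1(2), $H$ is a forest.

Consider a live output $x'$ of an edge $e$ with inputs $x,y$, where $x'$ corresponds to $x$. Deleting the link of $e$ splits its tree in two. Let $K(x')$ be the part that contains $y$.

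We claim that any two such parts of the same tree intersect. Suppose that two of them are disjoint.

- If they come from the same edge, a turn joins two live outputs.
- If they come from different edges, the path in $H$ between the two corresponding inputs uses neither edge. We obtain a route between the two live outputs that goes down, then across zero or more times, and then up.

In both situations, prolonging the route at both ends by Lemma 1(3) contradicts statement 1.

Pairwise intersecting subtrees of a tree have a common vertex. Choose such a vertex as the root of each tree, or any vertex if the tree carries no part $K(x')$. Direct every link away from the root, from its *tail* to its *head*. Each node is then the head of at most one link, and each live output corresponds to the head of its edge.

Let $L$ consist of the variables and of the outputs that correspond to heads. It contains all live nodes and has $d+|A|$ elements. Let $X$ be the set of nodes in $L$ that are not heads, so that $|X|=d$.

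Consider a route that starts in $X$. Suppose that it is at its starting node, or has just reached a head by a step of the edge that points to this head. For the edge of the next step, the current node is then either the tail or the output corresponding to the head. So the next step has one of two forms.

- It is an across or down step to the head of that edge.
- It leads to the output corresponding to the tail. This node is neither live nor in $L$, so the route cannot continue.

By induction, every route from $X$ to $L$ is descending and ends at a head. Lemma 2 applies. Since $|X|=d$, the independent set is $X$ itself, and $U$ is an increasing function of it.

*$4\Rightarrow1$.* Suppose that a full route contains a turn. Both ends of this step are live. Prolong the single step at both ends by Lemma 1(3), and make the added steps neutral. The ends $a,b$ of the resulting full route satisfy $U_a+U_b-1\to0$ in probability, so $\rho_S(U_a,U_b)\to-1$. This also proves the last assertion of the theorem.

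Otherwise, if statement 1 fails, some full route without turns has a down step and a later up step with only across steps between them. Give these two steps the copulas $\Pi_3$ and $\Pi_Q$, with $Q$ as in Example 2. Make all other steps neutral. For the ends of the route,
$$\rho_S(U_a,U_b)\to12\int_0^1\big(\sigma_3(u)-\tfrac12\big)\big(\sigma_Q(u)-\tfrac12\big)\,du .$$
Divide $[0,1]$ into six equal intervals, with local coordinate $t\in[0,1]$. The integrand is $(t-1)(t-\frac12)/2$ on the first interval, $t(t-1)/4$ on the next four, and $t(t-\frac12)/2$ on the last. The integrals over $t$ are $1/24$, $-1/24$ and $1/24$, respectively. The limit is therefore $12\cdot\frac16\cdot\frac{1-4+1}{24}=-\frac16$. ∎

### A.6 Proof of Theorem 2

*$1\Rightarrow2$.* By Lemma 1(3), every route from $j$ to a live node is an initial part of a full route and hence descending. By Lemma 1(2), it does not end at $j$. Apply Lemma 2 with $X=\{j\}$ and with $L$ the set of live nodes. We get $U=\Psi(U_j,N)$, where $N$ is independent of $U_j$ and $\Psi$ increases in its first argument.

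The implication $2\Rightarrow3$ is immediate.

*$3\Rightarrow1$.* Take a full route from $j$ that is not descending. Cut it after its first up step or turn, and prolong it to a variable $a$ by Lemma 1(3). If the exceptional step is up, give it the copula $\Pi_2$. Make all across and down steps neutral.

Then $U_a-\tau(U_j)\to0$ in probability, where $\tau=\sigma_2$ or $\tau(u)=1-u$. In both cases,
$$P\big(U_a\le\tfrac12\mid\tfrac14<U_j<\tfrac12\big)\to0,\qquad P\big(U_a\le\tfrac12\mid\tfrac12<U_j<\tfrac34\big)\to1.$$
For large $n$, this contradicts statement 3. ∎

### A.7 Proof of Theorem 3 and Corollary 1

Let $x,y$ be the inputs of $e$. If an output of $e$ is live, the up step to it can be prolonged at both ends to a full route. Statement 1 therefore implies that neither output of $e$ is live.

*$1\Rightarrow2$.* Since no output of $e$ is live, deleting $e$ from $A$ changes no input of another edge. Let $P_0$ be the vine copula with pattern $A\setminus\{e\}$. The laws of $U$ and $\tilde U$ have the densities $c_e(x,y)$ and $\tilde c_e(x,y)$ with respect to $P_0$.

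We apply Lemma 2 to $P_0$, with $X=\{x,y\}$ and with $L$ the set of nodes that are live for $A$. To check its hypothesis, take a route from $x$ to $L$ that avoids $e$. Precede it by the step $y\to x$, and prolong both ends to a full route. By statement 1, the original route is descending. By Lemma 1(2), it ends neither at $x$ nor at $y$. The same holds with $x$ and $y$ interchanged.

Thus, under $P_0$, we have $U=\Psi(x,y,N)$ with $x,y,N$ independent and $\Psi$ increasing in $x$ and $y$. No coordinate of $\Psi$ involves both $x$ and $y$. Otherwise the two corresponding routes, one of which may be empty, would combine with the step across $e$ to a route from a variable to itself.

Hence, for $u\le u'$ and $v\le v'$, the vectors $\Psi(u',v,N)$ and $\Psi(u,v',N)$ have coordinatewise minimum $\Psi(u,v,N)$ and maximum $\Psi(u',v',N)$. For bounded supermodular $\varphi$, it follows that
$$g(u,v)=E_0\,\varphi(\Psi(u,v,N))$$
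is bounded and supermodular. Therefore
$$E\varphi(U)=\int g\,dC_e\le\int g\,d\tilde C_e=E\varphi(\tilde U).$$

The implication $2\Rightarrow3$ holds because $u\mapsto u_au_b$ is supermodular.

*$3\Rightarrow1$.* Suppose first that the output of $e$ corresponding to $x$ is live. Prolong the up step to a full route by Lemma 1(3), and make the added steps neutral. For $C_e=\Pi$, Spearman's rho of the two ends tends to $1$. For $\tilde C_e=\Pi_2$, it tends to $12\operatorname{Cov}(x,\sigma_2(x))=1/2$. This contradicts statement 3.

If no output of $e$ is live, full routes use $e$ only by across steps. Suppose that, in one of them, the part leaving $x$ is not descending. Cut this part after its first up step or turn, and cut the other part at $y$. Prolong both ends to variables by Lemma 1(3). If the exceptional step is up, give it the copula $\Pi_2$. Make all other steps neutral, except the one across $e$.

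The two ends then approximate $\tau(x)$ and $y$, where $\tau$ is one of two functions.

- If $\tau(u)=1-u$, take $C_e=\Pi$ and $\tilde C_e=\Pi_2$. The limits of Spearman's rho are $0$ and $-3/4$.
- If $\tau=\sigma_2$, let $C_e$ be the ordinal sum with cut points $1/4,3/4$, and let $\tilde C_e=\Pi_4\ge C_e$. Under both copulas, $x$ and $y$ are independent given their common interval. Each of the two outer intervals contributes $3/128$ to $\operatorname{Cov}(\sigma_2(x),y)$. The middle interval contributes $0$ under $C_e$, and each of its halves contributes $-1/128$ under $\tilde C_e$. The limits of Spearman's rho are $9/16$ and $3/8$.

In both cases, statement 3 fails for large $n$.

*Corollary 1.* We have seen that an edge with a live output violates statement 1. If no output is live, all inputs are variables and all steps of a full route are across. Statement 1 then holds for every edge, and the density has the stated form. The active edges form a forest by Lemma 1(2). ∎

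### A.8 Proof of Theorem 4

*Sufficiency.* A route without turns has nonnegative weight. By Proposition 1, this gives nonnegative correlations between all variables in part 1, and between $j$ and all other variables in part 2. Part 1 follows from Pitt's theorem, and part 2 from linear regression on the normal score of $U_j$.

In part 3, each full route has a weight that either does not depend on $\rho_e$, or equals $\rho_e$ times a nonnegative factor that does not depend on $\rho_e$. All correlations therefore increase with $\rho_e$, and Müller's theorem applies.

*Necessity.* For neutral across steps, use the Gaussian copula with parameter $1-1/n$ instead of $\Pi_n$. The normal scores at the two ends of a neutral step then differ by a term that tends to zero in $L^2$.

In parts 1 and 2, cut the offending route after its first turn and prolong it by Lemma 1(3). With all other steps neutral, the correlation of its ends tends to $-1$.

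In part 3, suppose first that $e$ has a live output. Prolong the up step to a full route with neutral added steps. The correlation of its ends tends to $s_e$, which decreases strictly in $\rho_e$.

Otherwise, the offending route crosses $e$ and has a turn on one side. Cut it after the first turn on that side, and at the input of $e$ on the other side. Prolong both ends, and make all steps neutral apart from the turn and the step across $e$. The correlation of the ends tends to $-\rho_e$. In both situations, monotonicity in $\rho_e$ fails for large $n$. ∎

### A.9 Proof of Corollary 2

*Part 1.* By induction on $l$, there are variables $r_1,\dots,r_{k-1}$ such that, for $l\le k-1$, the edges of $T_l$ are $r_la$ with $a\notin\{r_1,\dots,r_l\}$. Their conditioning set is $\{r_1,\dots,r_{l-1}\}$.

The variable $r_l$ occurs in no conditioned pair of a higher tree, whereas every other remaining variable occurs in a conditioned pair of $T_{l+1}$. So the live outputs are exactly the nodes $(a\mid r_l)$ with $l\le k-1$. No edge has two live outputs, and hence no full route has a turn.

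A down step from $(a\mid r_l)$ reaches the input of $r_la$ at $a$. This node is an input of no other edge, because it corresponds to a leaf of $T_l$. The next step of a full route, if any, is thus again a down step. This proves Theorem 1(1).

A full route from $r_1$ consists of one across step, so Theorem 2(1) holds for $r_1$. From any other variable $j$, an up step leads to the live node $(j\mid r_1)$. By Lemma 1(3), the condition fails for $j$.

Every edge below $T_k$ has a live output and violates Theorem 3(1). The edges of $T_k$ have no live outputs. After crossing one of them, a full route can only cross further edges of $T_k$ and then step down. These edges therefore satisfy Theorem 3(1).

*Part 2.* Suppose that $T_l$ is not a star for some $l\le k-1$. It then has an edge $f=ab$ neither of whose endpoints is a leaf. Edges of $T_l$ on opposite sides of $f$ share no vertex. Since $T_{l+1}$ is connected, it must join $f$ to an edge on each side.

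The two resulting edges of $T_{l+1}$ have the conditioning sets $S_f\setminus\{a\}$ and $S_f\setminus\{b\}$. They are active and have $(a\mid b)$ and $(b\mid a)$, respectively, among their inputs. Both outputs of $f$ are thus live. By Lemma 1(3), the turn between them extends to a full route, and Appendix A.8 yields correlations that tend to $-1$. ∎
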